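\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\val{val}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{Tropical Jucys covers for Jack and Macdonald polynomials}
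\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn and Lewanski expressed monotone and strictly monotone Hurwitz numbers as counts of tropical covers whose vertices are weighted by Gromov--Witten invariants of $\mathbb P^1$. We extend their theorem to the Jack and Macdonald deformations of weighted double Hurwitz numbers, for every weight function and all ramification profiles. The covers acquire distinguished edges, called threads, and the local multiplicities are still given by Gromov--Witten invariants. The proof rests on a bosonic formula for the deformed content operators, which we obtain from one step of the Gram--Schmidt process.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Double Hurwitz numbers count branched covers of the sphere with prescribed ramification over two points. They are matrix elements of operators that are diagonal in the Schur basis of the Fock space, with eigenvalues given by symmetric functions of the contents of a partition. The complete homogeneous and the elementary symmetric functions give the \textit{monotone} and the \textit{strictly monotone} Hurwitz numbers \cite{GGN,ALS}. Hahn and Lewanski \cite[theorem 4.1]{HL} proved that these count tropical covers of the line in which every vertex contributes one-point Gromov--Witten invariants of $\mathbb P^1$. Hahn, O'Callaghan and Wahl \cite{HOW} showed that the same covers compute the weighted Hurwitz numbers of \cite{GH} for every weight function. Both proofs use free fermions, through the formula of Lascoux and Thibon \cite{LT} for the power sums of the contents.\par
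Replacing Schur functions by Jack functions gives the \textit{$b$-Hurwitz numbers} of Chapuy and Do\l\k{e}ga \cite{CD}, which count covers that need not be orientable. Macdonald functions give a further deformation with two parameters $q,t$, see \cite{BBD}. The content operators are then no longer quadratic in the fermions, so the argument of \cite{HL} does not apply. Fesler, Hahn, Karev and Markwig \cite{FHKM} used cut-and-join recursions to tropicalise two families: simple double $b$-Hurwitz numbers and single monotone $b$-Hurwitz numbers. Bosonic expansions of the deformed operators are also available, see \cite{NS,CD,T} for Jack functions and \cite{FHHSY,N} for Macdonald functions. The expansions we know of are built from single bosons or from one fixed vertex operator, and they do not reduce term by term to the Gromov--Witten multiplicities of \cite{HL}.\par
In this paper we extend the theorem of \cite{HL}, together with its Gromov--Witten multiplicities, to both deformations and all weight functions (theorem \ref{thm:trop}). A vertex of a tropical Jucys cover is replaced by a chain of vertices joined by distinguished edges, which we call \textit{threads}. The multiplicity of each vertex is an explicit combination of its one-point Gromov--Witten invariants.\par
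We then describe the role of the threads in the Jack case. Each of them contributes a factor $b$. Hence the theorems of \cite{HL,HOW} are recovered at $b=0$, and the coefficient of $b^j$ involves only covers with at most $j$ threads, whatever the genus. We also prove that the covers of \cite{HL} do not suffice: for $b\ne0$ they admit no polynomial vertex multiplicities that compute all weighted $b$-Hurwitz numbers (proposition \ref{prop:necessary}).\par
The main step is a deformation of the Lascoux--Thibon formula (theorem \ref{thm:operator}). Adding a long column to a partition changes the norm of a Jack or Macdonald function by a product over the contents. The column can be added by applying a vertex operator and projecting orthogonally. The content product is therefore a Schur complement in a Gram matrix of vertex operators, and the entries of this matrix are given by Gromov--Witten invariants. Vertex operators of this kind go back to Bernstein and, for Macdonald functions, to Jing \cite{J}. Building Macdonald functions one column at a time is the subject of \cite{LS}. The passage from bosonic operators to tropical covers follows \cite{BG,CJMR,HL}.

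\subsection{Structure of the paper}
Section \ref{sec:pre} fixes the notation and recalls the results that we use. In section \ref{sec:bos} we derive the bosonic formula for the content operators. Section \ref{sec:trop} contains the main theorem and two examples. In section \ref{sec:comp} we compare our covers with the undeformed ones.

\section{Preliminaries}
\label{sec:pre}
We collect the facts about Gromov--Witten invariants, symmetric functions and tropical curves that enter the proof.

\subsection{Gromov--Witten invariants}
Put $\cS(z)=2\sinh(z/2)/z$. Throughout, $\bx=(x_1,\dots,x_n)$ is a tuple of non-zero integers, and $x_I=\sum_{i\in I}x_i$. The positive entries form a partition $\bx^+$, and the absolute values of the negative entries form a partition $\bx^-$. If the entries add up to zero, let
$$
\mathrm{GW}_g(\bx)=|\Aut(\bx^+)|\,|\Aut(\bx^-)|\,\big\langle \bx^+,\tau_{2g-2+n}(\mathrm{pt}),\bx^-\big\rangle^{\mathbb P^1,\circ}_g
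$$
be the connected stationary invariant of $\mathbb P^1$ relative to $0$ and $\infty$, with labelled contact points.

\begin{theorem}[\cite{OP}, theorem 2]\label{thm:OP}
We have $\sum_{g\ge0}\mathrm{GW}_g(\bx)z^{2g}=\cS(z)^{-1}\prod_{i=1}^n\cS(x_iz)$.
\end{theorem}

\subsection{The deformed Fock space}
We treat two cases in parallel. Each comes with a ground field $\F$, scalars $\theta_n$, and a content $c(\square)$ for the box in row $i$ and column $j$:
$$
\begin{array}{llll}
\text{Jack:}&\F=\Q(b),&\theta_n=\alpha:=1+b,&c(\square)=\alpha(j-1)-(i-1);\\[4pt]
\text{Macdonald:}\quad&\F=\Q(q,t),\quad&\theta_n=\dfrac{1-q^n}{1-t^n},\quad&c(\square)=q^{j-1}t^{1-i}.
\end{array}
$$
The Fock space is the ring of symmetric functions $\Lambda=\F[p_1,p_2,\dots]=\bigoplus_d\Lambda_d$, with the bilinear form
$$
\langle p_\mu,p_\nu\rangle=\delta_{\mu,\nu}\,|\Aut(\mu)|\prod_i\mu_i\theta_{\mu_i}.
$$
For $n>0$ let $\sa_{-n}$ be multiplication by $p_n$, and let $\sa_n=n\theta_n\,\partial/\partial p_n$ be its adjoint. Thus $[\sa_n,\sa_{-n}]=n\theta_n$. We write $\no{\sa_\bx}$ for the product of the $\sa_{x_i}$ with the negative indices on the left.

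Let $P_\lambda$ be the monic Jack or Macdonald function, and let $e_N$ be the elementary symmetric function. We use three facts from \cite[chapter VI, sections 4, 6 and 10]{Mac}.
\begin{enumerate}
\item[(P1)] The $P_\lambda$ form an orthogonal basis of $\Lambda$. If $a$ and $l$ denote the arm and leg lengths of a box, then
$$
\langle P_\lambda,P_\lambda\rangle=\prod_{\square\in\lambda}\frac{\alpha a+l+\alpha}{\alpha a+l+1},\qquad\text{respectively}\qquad
\langle P_\lambda,P_\lambda\rangle=\prod_{\square\in\lambda}\frac{1-q^{a+1}t^{l}}{1-q^{a}t^{l+1}}.
$$
\item[(P2)] Restriction to $N$ variables kills $P_\lambda$ if $\ell(\lambda)>N$, and sends the remaining $P_\lambda$ to a basis of the symmetric polynomials. If $\ell(\lambda)\le N$, then $e_NP_\lambda$ and $P_{\lambda+(1^N)}$ have the same restriction.
\item[(P3)] In the Jack case put $Q_\lambda=P_\lambda/\langle P_\lambda,P_\lambda\rangle$. The automorphism $p_n\mapsto(-1)^{n-1}\alpha p_n$ sends $P^{(\alpha)}_\lambda$ to $Q^{(1/\alpha)}_{\lambda'}$ and $Q^{(\alpha)}_\lambda$ to $P^{(1/\alpha)}_{\lambda'}$.
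\end{enumerate}

\subsection{Hurwitz numbers in the deformed Fock space}
For $r\ge1$ define the \textit{content operator} $\cC_r$ by $\cC_rP_\lambda=\sum_{\square\in\lambda}c(\square)^rP_\lambda$. We write the weight function as
$$
G(y)=\exp\Big(\sum_{r\ge1}\gamma_r\frac{y^r}{r}\Big),
$$
where $\gamma_r$ is an indeterminate of degree $r$. For partitions $\mu,\nu$ of the same size put
\begin{equation}\label{eq:Hdef}
H^{\bullet}(\mu,\nu)=\frac{\big\langle p_\mu,\ \exp\big(\sum_{r}\gamma_r\,\cC_r/r\big)\,p_\nu\big\rangle}{\prod_i\mu_i\theta_{\mu_i}\prod_j\nu_j\theta_{\nu_j}}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:Z}
Z:=\sum_\lambda\frac{P_\lambda(p)P_\lambda(p')}{\langle P_\lambda,P_\lambda\rangle}\prod_{\square\in\lambda}G(c(\square))=\sum_{\mu,\nu}H^\bullet(\mu,\nu)\frac{p_\mu\,p'_\nu}{|\Aut(\mu)|\,|\Aut(\nu)|}.
\end{equation}
Define $H^\circ(\mu,\nu)$ in the same way from $\log Z$. The \textit{connected weighted Hurwitz number} $H_r^\circ(\mu,\nu)$ is its part of degree $r$ in the $\gamma_i$.

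In the Jack case these are the weighted double $b$-Hurwitz numbers of \cite{CD}, with labelled parts. Their genus $g\in\frac12\Z$ is defined by $r=2g-2+\ell(\mu)+\ell(\nu)$. The monotone numbers correspond to $\gamma_i=1$, and the strictly monotone numbers to $\gamma_i=(-1)^{i-1}$. At $b=0$ these two choices give the numbers $h^{\le,\circ}_{g;\mu,\nu}$ and $h^{<,\circ}_{g;\mu,\nu}$ of \cite{HL}.

\subsection{Tropical curves}
A \textit{graph of type $(\mu,\nu)$} has vertices $v_1,\dots,v_m$, placed from left to right over fixed points of $\R$. Its edges have positive integer weights $\omega_e$, and each bounded edge joins two distinct vertices. It has labelled ends of weights $\mu_i$ pointing to the left and of weights $\nu_j$ pointing to the right. We allow \textit{strands}, that is, edges without vertices that are both a left and a right end. The tuple $\bx(v)$ lists the weights at $v$, with a plus sign for edges going right and a minus sign for edges going left. We write $E(\Gamma)$ for the set of bounded edges. Automorphisms permute parallel bounded edges of equal weight.

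If every $\bx(v)$ has sum zero, the graph is a tropical cover of $\mathbb P^1_{\mathrm{trop}}=\R$. Its edge lengths are determined by the weights and the fixed points.

\begin{proposition}[Wick's theorem, cf.\ \cite{BG,CJMR}]\label{prop:wick}
Let $O_i=\sum_{n\ge1}\frac1{n!}\sum_{\bx}f_i(\bx)\,\no{\sa_\bx}$ for $1\le i\le m$, where $\bx$ runs over $n$-tuples, and $f_i$ is symmetric and supported on tuples with a fixed sum. Then
$$
\frac{\langle p_\mu,O_1\cdots O_m\,p_\nu\rangle}{\prod_i\mu_i\theta_{\mu_i}\prod_j\nu_j\theta_{\nu_j}}
=\sum_\Gamma\frac1{|\Aut(\Gamma)|}\prod_{i=1}^mf_i(\bx(v_i))\prod_{e\in E(\Gamma)}\omega_e\theta_{\omega_e}\prod_{\text{strands }e}\frac1{\omega_e\theta_{\omega_e}},
$$
where $\Gamma$ runs over the graphs of type $(\mu,\nu)$ with $m$ vertices, connected or not.
\end{proposition}
\begin{proof}
Move all operators of positive index to the right. Each surviving term matches every $\sa_\omega$, $\omega>0$, with an $\sa_{-\omega}$ in a later factor, and each pair contributes $\omega\theta_\omega$. The pairs are the edges of $\Gamma$. A given graph arises from $\prod_i\val(v_i)!/|\Aut(\Gamma)|$ choices of tuples and matching.
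\end{proof}

\section{Bosonification}
\label{sec:bos}
Our goal here is to write $\cC_r$ in terms of the operators $\sa_n$, with Gromov--Witten invariants as coefficients. We use an auxiliary integer $N$ and the variable
$$
\xi=1/N\quad\text{(Jack)},\qquad\qquad\xi=t^N\quad\text{(Macdonald)}.
$$
Define $\kappa_s$ by $\sum_{s\ge0}\kappa_sy^s=\exp\big(\sum_{n\ge1}\theta_ny^n/n\big)$. By the binomial theorem and its $q$-analogue,
\begin{equation}\label{eq:kappa}
\kappa_0=1,\qquad\frac{\kappa_{s+1}}{\kappa_s}=\frac{s+\alpha}{s+1}\quad\text{(Jack)},\qquad\frac{\kappa_{s+1}}{\kappa_s}=\frac{1-qt^s}{1-t^{s+1}}\quad\text{(Macdonald)}.
\end{equation}

\subsection{Gram--Schmidt: a content product in terms of vertex operators}
Define operators $\Psi_s$ of degree $s$ by
\begin{equation}\label{eq:Psi}
\sum_{s\in\Z}\Psi_sy^s=\exp\Big(-\sum_{n\ge1}\frac{\sa_{-n}}ny^n\Big)\exp\Big(\sum_{n\ge1}\frac{\sa_n}ny^{-n}\Big),
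\end{equation}
and let $\Psi_s^*$ be their adjoints. Fix $N\ge d$ and consider the block matrix $K$ with entries
$$
K_{h,h'}=\Psi^*_{N+h}\Psi_{N+h'}\colon\ \Lambda_{d-h'}\longrightarrow\Lambda_{d-h},\qquad0\le h,h'\le d.
$$
The subscript $+$ will stand for the range of indices $1,\dots,d$.

\begin{proposition}\label{prop:gram}
The block $K_{++}$ is invertible, and for every partition $\lambda$ of $d$,
$$
\big(K_{00}-K_{0+}K_{++}^{-1}K_{+0}\big)P_\lambda=\kappa_N\prod_{\square\in\lambda}\eta(c(\square))\;P_\lambda,
$$
where
$$
\eta(c)=\frac{(1+c\xi)(1+(c+\alpha+b)\xi)}{(1+(c+\alpha)\xi)(1+(c+b)\xi)}\quad\text{(Jack)},\qquad
\eta(c)=\frac{(1-c\xi)(1-q^2c\xi/t)}{(1-qc\xi)(1-qc\xi/t)}\quad\text{(Macdonald)}.
$$
\end{proposition}
\begin{proof}
Let $J\subset\Lambda_{N+d}$ be the kernel of the restriction to $N$ variables. By (P2) it is spanned by the $P_\sigma$ with $|\sigma|=N+d$ and $\ell(\sigma)>N$. By (P1) the form is non-degenerate on $J$. The space $J$ is also the part of degree $N+d$ of the ideal $(e_{N+1},e_{N+2},\dots)$. The $e_i$ are algebraically independent and $d\le N$, so
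$$
J=\bigoplus_{h=1}^de_{N+h}\Lambda_{d-h}.
$$
The first exponential in \eqref{eq:Psi} is $\sum_k(-1)^ke_ky^k$. Write the second one as $\sum_jD_jy^{-j}$, where $D_j$ has degree $-j$ and $D_0=1$. Then
\begin{equation}\label{eq:triangular}
\Psi_{N+h}f=\sum_{j\ge0}(-1)^{N+h+j}e_{N+h+j}\,D_jf.
\end{equation}
By triangularity, the map $R\colon\bigoplus_{h=1}^d\Lambda_{d-h}\to\Lambda_{N+d}$ given by $(f_h)\mapsto\sum_h\Psi_{N+h}f_h$ is an isomorphism onto $J$. Therefore $K_{++}=R^*R$ is invertible, and $\Pi=R(R^*R)^{-1}R^*$ is the orthogonal projection onto $J$. The operator in the statement equals
$$
Y=\Psi_N^*(1-\Pi)\Psi_N.
$$

By \eqref{eq:triangular} and (P2), we have $\Psi_NP_\lambda\equiv(-1)^Ne_NP_\lambda\equiv(-1)^NP_{\lambda+(1^N)}$ modulo $J$. The last vector is orthogonal to $J$, so it equals $(1-\Pi)\Psi_NP_\lambda$. It follows that
$$
\langle P_\sigma,YP_\lambda\rangle=\langle P_{\sigma+(1^N)},P_{\lambda+(1^N)}\rangle
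$$
for all partitions $\sigma$ of $d$. Hence $P_\lambda$ is an eigenvector of $Y$, and the eigenvalue is the ratio of the squared norms of $P_{\lambda+(1^N)}$ and $P_\lambda$.

In this ratio only the first column of $\lambda+(1^N)$ survives. Its $i$-th box has arm $\lambda_i$ and leg $N-i$. By (P1) the eigenvalue is
$$
\prod_{i=1}^N\frac{\alpha\lambda_i+N-i+\alpha}{\alpha\lambda_i+N-i+1},\qquad\text{respectively}\qquad
\prod_{i=1}^N\frac{1-q^{\lambda_i+1}t^{N-i}}{1-q^{\lambda_i}t^{N-i+1}}.
$$
For the empty partition this is $\kappa_N$. Raising $\lambda_i$ from $j-1$ to $j$ multiplies it by $\eta(c)$, where $c$ is the content of the box $(i,j)$.
\end{proof}

\subsection{Normal ordering: the matrix $K$ in terms of Gromov--Witten invariants}
For fixed integers $i,j$, the ratio $\kappa_{N+i}/\kappa_{N+j}$ is a rational function of $\xi$ with value $1$ at $\xi=0$, by \eqref{eq:kappa}.

\begin{definition}\label{def:F}
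Let $h,h'\ge0$, and let $\bx$ have $n\ge1$ entries with sum $h-h'$. We set
\begin{equation}\label{eq:F}
F_{h,h'}(\bx)=\frac1{x_1\cdots x_n}\sum_{I\subset\{1,\dots,n\}}(-1)^{n-|I|}\,\frac{\kappa_{N+h'+x_I}}{\kappa_{N+h'}}\ \in\ \xi\,\F[[\xi]],
\end{equation}
and
$$
M_{h,h'}=\sum_{n\ge1}\frac1{n!}\sum_{x_1+\dots+x_n=h-h'}F_{h,h'}(\bx)\,\no{\sa_\bx}.
$$
\end{definition}

\begin{lemma}\label{lem:normal}
For $N\ge d$ and $0\le h,h'\le d$, we have $K_{h,h'}=(\delta_{h,h'}+M_{h,h'})\,\kappa_{N+h'}$ on $\Lambda_{d-h'}$.
\end{lemma}
\begin{proof}
Taking adjoints in \eqref{eq:Psi} gives
$$
\sum_s\Psi_s^*w^{-s}=\exp\Big(\sum_{n\ge1}\frac{\sa_{-n}}nw^n\Big)\exp\Big(-\sum_{n\ge1}\frac{\sa_n}nw^{-n}\Big).
$$
Multiply this by \eqref{eq:Psi} and exchange the two middle exponentials. The result is
$$
\sum_{s,s'}\Psi_s^*\Psi_{s'}w^{-s}y^{s'}=\Big(\sum_{j\ge0}\kappa_j\frac{y^j}{w^j}\Big)\sum_{n\ge0}\frac1{n!}\sum_{\bx}\prod_{i=1}^n\frac{y^{-x_i}-w^{-x_i}}{x_i}\ \no{\sa_\bx}.
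$$
Expand the product, choosing $y^{-x_i}$ for $i\in I$ and $-w^{-x_i}$ otherwise. A term contributes to $w^{-N-h}y^{N+h'}$ exactly when $\sum x_i=h-h'$ and $j=N+h'+x_I$. If $\no{\sa_\bx}$ is non-zero on $\Lambda_{d-h'}$, then $|\bx^+|\le d-h'$, and so $|\bx^-|\le d-h$. Hence $j\ge0$ for every $I$, and we obtain \eqref{eq:F}.
\end{proof}

To bring in the Gromov--Witten invariants, we treat $N$ as a continuous variable and put $\partial=d/dN$. In the Macdonald case we write $t=e^\hbar$, so that $\partial=\hbar\,\xi\,d/d\xi$. Define the formal series
\begin{align*}
\varkappa(N)&=N^b\exp\Big(\sum_{k\ge1}(-1)^{k+1}\frac{B_{k+1}(\alpha)-B_{k+1}(1)}{k(k+1)}\,\xi^k\Big)&&\text{(Jack)},\\
\varkappa(N)&=\exp\Big(\sum_{k\ge1}\frac{q^k-t^k}{k(1-t^k)}\,\xi^k\Big)&&\text{(Macdonald)},
\end{align*}
where the $B_k$ are the Bernoulli polynomials. The first is the Stirling series of $\Gamma(N+\alpha)/\Gamma(N+1)$. Both satisfy the recursion in \eqref{eq:kappa}. For $j\ge1$ set
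\begin{equation}\label{eq:U}
U^{(j)}_{h,h'}=\frac1{\varkappa(N+h')}\ \frac{\partial^j\,\cS(\partial)}{\cS(h\partial)\,\cS(h'\partial)}\ \varkappa\Big(N+\frac{h+h'}2\Big).
\end{equation}
This is a power series in $\xi$ that depends only on $j$, $h$ and $h'$.

\begin{lemma}\label{lem:GW}
Let $\widehat\bx$ be the tuple $(\bx,-h,h')$ with zero entries deleted. Its entries add up to zero, and
\begin{equation}\label{eq:FGW}
F_{h,h'}(\bx)=\sum_{g\ge0}\mathrm{GW}_g(\widehat\bx)\,U^{(2g+n)}_{h,h'}.
\end{equation}
In the Jack case, $F_{h,h'}(\bx)$ lies in $b\,\xi^n\Q[b][[\xi]]$. Its coefficient of $\xi^k$ involves only the genera with $2g+n\le k$, and is a polynomial in $\bx,h,h'$. In the Macdonald case, the sum for each coefficient of $\xi^k$ converges in $\Q[q]((\hbar))$.
\end{lemma}
\begin{proof}
We may replace $\kappa$ by $\varkappa$ in \eqref{eq:F}. The operator $e^{x\partial}$ shifts $N$ by $x$, so
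\begin{equation}\label{eq:Fdiff}
\varkappa(N+h')\,F_{h,h'}(\bx)=\prod_{i=1}^n\frac{e^{x_i\partial}-1}{x_i}\ \varkappa(N+h')=\partial^n\prod_{i=1}^n\cS(x_i\partial)\ \varkappa\Big(N+\frac{h+h'}2\Big).
\end{equation}
Theorem \ref{thm:OP}, applied to $\widehat\bx$, turns this into \eqref{eq:FGW}.

In the Jack case, $\varkappa(N)$ lies in $N^b\Q[b][[\xi]]$ and equals $1$ at $b=0$. Each derivative raises the order in $\xi$ by one. Thus $U^{(j)}_{h,h'}\in b\,\xi^j\Q[b][[\xi]]$, and polynomiality follows from \eqref{eq:Fdiff}. In the Macdonald case, $[\xi^k]\varkappa$ has a pole of order at most $k$ at $\hbar=0$. Hence $[\xi^k]U^{(j)}_{h,h'}=O(\hbar^{j-k})$.
\end{proof}

\subsection{Taking the logarithm: the operators $\cC_r$ in terms of the $M_{h,h'}$}
For $r,k\ge1$ define
\begin{align*}
\beta(r,k)&=(-1)^{k-1}\frac{(r-1)!}{(k-1)!}\,[z^{r-k}]\frac1{(e^{\alpha z}-1)(e^{bz}-1)}&&\text{(Jack)},\\
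\beta(r,k)&=-\frac{\delta_{r,k}}{(1-q^r)(1-q^rt^{-r})}&&\text{(Macdonald)}.
\end{align*}
In both cases $\beta(r,k)=0$ for $k>r+2$. In the Jack case $\alpha b\,\beta(r,k)\in\Q[b]$, and we will use the linear map $\cB\colon\xi^k\mapsto(-1)^{k-1}z^k/(k-1)!$. It sends $1/(N+y)$ to $ze^{yz}$, and for $f\in\xi\,\F[[\xi]]$ we have
\begin{equation}\label{eq:borel}
\sum_k\beta(r,k)[\xi^k]f=(r-1)!\,[z^r]\frac{\cB f}{(e^{\alpha z}-1)(e^{bz}-1)}.
\end{equation}

\begin{theorem}\label{thm:operator}
For every $r\ge1$, we have $\cC_r/r=\sum_{k}\beta(r,k)[\xi^k]\,\Xi$, where
$$
\Xi=\sum_{m\ge1}\ \sum_{h_1,\dots,h_{m-1}\ge0}\frac{(-1)^{m-1}}{1+\#\{i:h_i=0\}}\ M_{0,h_1}M_{h_1,h_2}\cdots M_{h_{m-1},0}.
$$
\end{theorem}
\begin{proof}
We work on $\Lambda_d$, where terms with some $h_i>d$ vanish for degree reasons. By proposition \ref{prop:gram} and lemma \ref{lem:normal}, the operator
$$
A=M_{00}-M_{0+}(1+M_{++})^{-1}M_{+0}
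$$
satisfies $(1+A)P_\lambda=\prod_\square\eta(c(\square))P_\lambda$ for all integers $N\ge d$. This is an identity between finite matrices of rational functions, valid at infinitely many values of $\xi$. It therefore holds identically. Since $M$ vanishes at $\xi=0$, we can expand it as a power series in $\xi$, with
$$
A=\sum_{m\ge1}(-1)^{m-1}\sum_{h_1,\dots,h_{m-1}>0}M_{0,h_1}\cdots M_{h_{m-1},0}.
$$
In $\log(1+A)=\sum_{\rho\ge1}(-1)^{\rho-1}A^\rho/\rho$, the term $A^\rho$ consists of the products in which exactly $\rho-1$ intermediate indices vanish. Hence $\log(1+A)=\Xi$, and $\Xi$ acts on $P_\lambda$ by $\sum_\square\log\eta(c(\square))$.

In the Macdonald case the claim now follows from
$$
\log\eta(c)=-\sum_{k\ge1}(1-q^k)(1-q^kt^{-k})\frac{c^k\xi^k}k.
$$
In the Jack case we have $\cB\log(1+y\xi)=e^{yz}-1$. Thus $\cB\log\eta(c)=e^{cz}(e^{\alpha z}-1)(e^{bz}-1)$, and the claim follows from \eqref{eq:borel}.
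\end{proof}

\section{Tropicalisation}
\label{sec:trop}
The operator $M_{h,h'}$ changes the degree by $h'-h$, so Wick's theorem produces unbalanced vertices. They become balanced once we draw the matrix indices $h$ and $h'$ as edges.

\begin{definition}\label{def:threaded}
A \textit{threaded cover of type $(r;\mu,\nu)$} is a graph $\Gamma$ of type $(\mu,\nu)$, whose edges we call \textit{ordinary}, with the following additional data and properties.
\begin{itemize}
\item[\textit{i).}] The ordered set of vertices is divided into $\ell$ intervals, called \textit{blocks}. Consecutive vertices of a block are joined by a \textit{thread}, whose weight is a non-negative integer. We write $h_v$ and $h'_v$ for the weights of the threads to the left and to the right of $v$, and set them to zero if the thread is absent.
\item[\textit{ii).}] Each vertex $v$ has $n_v\ge1$ ordinary edges, ends included. It is balanced once the threads are counted, that is, the entries of $\bx(v)$ add up to $h_v-h'_v$.
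\item[\textit{iii).}] Each vertex carries an integer $k_v\ge1$. Each block $B$ carries an integer $r_B\ge1$, and $\sum_Br_B=r$.
\end{itemize}
We put $k_B=\sum_{v\in B}k_v$, and we let $\rho_B-1$ be the number of threads of weight zero in $B$. The cover is \textit{connected} if its ordinary edges and all its threads form a connected graph.
\end{definition}

The ordinary edges and the threads of positive weight form a tropical cover of $\mathbb P^1_{\mathrm{trop}}$ with profiles $\mu$ and $\nu$. Its local profile at $v$ is the tuple $\widehat\bx(v)$ of lemma \ref{lem:GW}. The symbols $E(\Gamma)$ and $\Aut(\Gamma)$ continue to refer to the ordinary edges. We can now state our main result.

\begin{theorem}\label{thm:trop}
Let $r\ge1$, and let $\mu,\nu$ be partitions of the same positive size. In the Jack case and in the Macdonald case, for every weight function,
\begin{equation}\label{eq:main}
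H^\circ_r(\mu,\nu)=\sum_\Gamma\frac1{\ell!\,|\Aut(\Gamma)|}\prod_B\frac{(-1)^{|B|-1}}{\rho_B}\,\gamma_{r_B}\,\beta(r_B,k_B)\ \prod_vm_v\prod_{e\in E(\Gamma)}\omega_e\theta_{\omega_e}.
\end{equation}
The sum runs over the connected threaded covers of type $(r;\mu,\nu)$, and only finitely many terms are non-zero. The multiplicity of a vertex is
\begin{equation}\label{eq:mv}
m_v=\sum_{g\ge0}\mathrm{GW}_g\big(\widehat\bx(v)\big)\,[\xi^{k_v}]\,U^{(2g+n_v)}_{h_v,h'_v},
\end{equation}
with $U$ as in \eqref{eq:U}. Equivalently, $m_v$ is the coefficient of $\xi^{k_v}$ in the finite sum $F_{h_v,h'_v}(\bx(v))$ of \eqref{eq:F}.
\end{theorem}

\begin{proof}
A non-zero term has $|B|\le k_B\le r_B+2$ for each block. This bounds the number of vertices and the $k_v$. The weights over a general point of $\R$ add up to $|\mu|$, so the sum is finite. The two descriptions of $m_v$ agree by lemma \ref{lem:GW}.

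Expand the exponential in \eqref{eq:Hdef} as
$$
\sum_{\ell\ge0}\frac1{\ell!}\sum_{r_1,\dots,r_\ell\ge1}\gamma_{r_1}\cdots\gamma_{r_\ell}\,\frac{\cC_{r_1}}{r_1}\cdots\frac{\cC_{r_\ell}}{r_\ell},
$$
and apply theorem \ref{thm:operator} to each of the $\ell$ factors. Each factor becomes a linear combination of products of operators $[\xi^{k}]M_{h,h'}$. We record such a product as a block. Its operators are the vertices, its intermediate indices are the thread weights, and the exponents of $\xi$ are the $k_v$. The coefficient of the product is $(-1)^{|B|-1}\beta(r_B,k_B)/\rho_B$.

Proposition \ref{prop:wick} now supplies the ordinary edges and their factors. Condition \textit{ii).} is the range of summation in definition \ref{def:F}. We conclude that $H^\bullet(\mu,\nu)$ is the sum of the terms in \eqref{eq:main} over all $r\ge0$ and all threaded covers, connected or not, with an extra factor $1/(\omega\theta_\omega)$ for each strand.

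It remains to pass to connected covers. Every block lies in one component. Every component contains a labelled end, because its leftmost vertex is balanced and has an ordinary edge. Hence a cover determines a set partition of the ends, and its automorphism group is the product of those of the components. Components with $\ell_1,\dots,\ell_s$ blocks can be assembled in $\ell!/(\ell_1!\cdots\ell_s!)$ ways, by interleaving their blocks. Therefore $H^\bullet(\mu,\nu)$ is the sum, over set partitions of the ends, of products of the connected sums. This is the relation between the coefficients of $Z$ and of $\log Z$, which proves \eqref{eq:main}.
\end{proof}

\subsection{Examples}
We compute two Jack numbers and check them against the definition. Both use the same local configuration, which consists of a left-pointing ordinary edge of weight $u$ followed by a right-pointing one of weight $w$. The two edges sit at one vertex or at two consecutive vertices of a block. Let $h$ and $h'=h+u-w$ be the thread weights before and after the configuration. By \eqref{eq:F}, the signed sum of the two possibilities is
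\begin{align*}
E_h(u,w)&:=F_{h,h'}(-u,w)-F_{h,h+u}(-u)\,F_{h+u,h'}(w)\\
&\phantom{:}=\frac1{uw}\Big(\frac{\kappa_{N+h-w}}{\kappa_{N+h-w+u}}-\frac{\kappa_{N+h}}{\kappa_{N+h+u}}\Big).
\end{align*}
Since $\kappa_s/\kappa_{s+u}=1-bu/s+\alpha bu(u+1)/(2s^2)+O(s^{-3})$, we obtain
\begin{equation}\label{eq:E}
E_h(u,w)=-b\,\xi^2+b\,\big(2h-w+\alpha(u+1)\big)\,\xi^3+O(\xi^4).
\end{equation}
Recall from lemma \ref{lem:GW} that $m_v=0$ unless $n_v\le k_v$. A block therefore contributes only if
\begin{equation}\label{eq:bound}
\sum_{v\in B}n_v\le r_B+2.
\end{equation}

\begin{example}[$r=1$, $\mu=\nu=(d)$]\label{ex:one}
By \eqref{eq:bound} there is no bounded ordinary edge, so the covers add up to $E_0(d,d)$. We have $\beta(1,2)=(\alpha+b)/(2\alpha b)$ and $\beta(1,3)=1/(2\alpha b)$. Hence
$$
H_1^\circ((d),(d))=\gamma_1\Big(-\frac{\alpha+b}{2\alpha}+\frac{bd+\alpha}{2\alpha}\Big)=\gamma_1\frac{b(d-1)}{2\alpha}.
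$$
This agrees with the term $\frac b2\sum_dd(d-1)p_d\,\partial/\partial p_d$ of the Laplace--Beltrami operator $\cC_1$.
\end{example}

\begin{example}[The coefficient of $\gamma_2$ for $\mu=\nu=(2)$]
There is one block. The covers without bounded ordinary edges add up to $E_0(2,2)$. Partial fractions give
$$
\cB E_0(2,2)=\tfrac12\,b\,z^2\,\cS(2z)\,e^{bz}(\alpha e^z+1-b),
$$
so by \eqref{eq:borel} these covers contribute $(7-\alpha^2-b^2)/(24\alpha)$.

The remaining covers have one bounded ordinary edge, of weight $1$ or $2$. It runs beside a thread of weight $1$ or $0$, and in the second case $\rho_B=2$. By \eqref{eq:E}, the configuration on either side contributes $-b\xi^2$. These covers give
$$
-b^2\Big(\alpha+\frac{2\alpha}2\Big)\beta(2,4)=\frac b3.
$$
The total is $(1+b+b^2)/(4\alpha)$. On the other hand, $\cC_2$ has the eigenvectors $p_1^2+\alpha p_2$ and $p_1^2-p_2$, with eigenvalues $\alpha^2$ and $1$. Thus $\cC_2p_2=bp_1^2+(1+b+b^2)p_2$, and \eqref{eq:Hdef} gives the same number.
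\end{example}

\section{Comparison with the undeformed covers}
\label{sec:comp}
We now relate theorem \ref{thm:trop} to \cite{HL,HOW}. Except in the last remark, we work in the Jack case. The polynomiality in the next statement is known from \cite{CD}. Our point is the bound on the number of threads.

\begin{corollary}\label{cor:threads}
Let $r=2g-2+\ell(\mu)+\ell(\nu)\ge1$. The contribution of a cover with $j$ threads to $\alpha H_r^\circ(\mu,\nu)$ lies in $b^j\Q[b]$, and the total is a polynomial in $b$ of degree at most $2g$. In particular, the coefficient of $b^j$ is computed by the covers with at most $j$ threads.
\end{corollary}
\begin{proof}
Each vertex contributes an element of $b\,\Q[b]$, each block an element of $(\alpha b)^{-1}\Q[b]$, and each bounded ordinary edge a multiple of $\alpha$. The number of threads is the number of vertices minus the number $\ell$ of blocks. A connected cover has at least $\ell-1$ bounded ordinary edges. This proves the first claim.

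For the degree, put $n=\ell(\mu)+\ell(\nu)$ and apply (P3) to both sets of variables in \eqref{eq:Z}. The content of a box for the parameter $\alpha$ is $-\alpha$ times the content of the transposed box for the parameter $1/\alpha$. Hence $(-\alpha)^nH^\circ_r|_\alpha=(-\alpha)^rH^\circ_r|_{1/\alpha}$. The polynomial $f(\alpha)=\alpha H_r^\circ$ therefore satisfies $f(\alpha)=(-\alpha)^{2g}f(1/\alpha)$.
\end{proof}

Contracting each block to a point leads back to the covers of \cite{HL}, now with half-integer genera. Let $\bx$ have $n$ entries with sum zero, and let $r=2g-2+n\ge1$. We define
$$
\overline m_g(\bx)=\alpha\,[\gamma_r]\,H_r^\circ(\bx^-,\bx^+)\in\Q[b].
$$
This is $\alpha$ times the sum \eqref{eq:main} over covers with a single block, with $\gamma_r$ omitted. It vanishes for $g<0$ by \eqref{eq:bound}.

\begin{corollary}\label{cor:contract}
For $r\ge1$ we have
\begin{equation}\label{eq:contracted}
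\alpha H_r^\circ(\mu,\nu)=\sum_\Gamma\frac{\alpha^{h^1(\Gamma)}}{\ell!\,|\Aut(\Gamma)|}\prod_v\gamma_{r_v}\,\overline m_{g(v)}(\bx(v))\prod_{e\in E(\Gamma)}\omega_e.
\end{equation}
Here $\Gamma$ runs over the connected tropical covers of type $(\mu,\nu)$ without threads, $\ell$ is the number of vertices, and $h^1$ is the first Betti number. The vertices carry genera $g(v)\in\frac12\Z_{\ge0}$ such that the integers $r_v=2g(v)-2+\val(v)$ are positive with sum $r$. Moreover,
\begin{equation}\label{eq:bzero}
\overline m_g(\bx)\big|_{b=0}=(2g-3+n)!\,[z^{2g}]\,\frac{\prod_i\cS(x_iz)}{\cS(z)^2}.
\end{equation}
\end{corollary}
\begin{proof}
The operator $\cC_r/r$ preserves the degree and kills $1$. Its normally ordered form is therefore $\sum_{n\ge1}\frac1{n!}\sum_\bx f_r(\bx)\no{\sa_\bx}$, with $f_r$ symmetric and supported on tuples of sum zero. As in the proof of theorem \ref{thm:trop}, Wick's theorem writes $H_r^\circ$ as a sum over the covers in the statement, with vertex factors $\gamma_{r_v}f_{r_v}$ and edge factors $\alpha\omega_e$. The coefficient of $\gamma_r$ shows that $\alpha f_r=\overline m_g$. Since $h^1(\Gamma)=|E(\Gamma)|-\ell+1$, we obtain \eqref{eq:contracted}.

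At $b=0$ only the block with one vertex contributes to $\overline m_g(\bx)$, by corollary \ref{cor:threads}. From \eqref{eq:kappa} we get, for every $j\in\Z$,
$$
\cB\Big(\frac{\kappa_{N+j}}{\kappa_N}-1\Big)=b\,\frac{ze^z(e^{jz}-1)}{e^z-1}+O(b^2).
$$
Hence \eqref{eq:F} gives
$$
\cB F_{0,0}(\bx)=b\,\frac{ze^z}{e^z-1}\,z^n\prod_i\cS(x_iz)+O(b^2).
$$
Substituting this into \eqref{eq:borel} and setting $b=0$ yields \eqref{eq:bzero}.
\end{proof}

The right-hand side of \eqref{eq:bzero} vanishes unless $g$ is an integer. By theorem \ref{thm:OP} it equals
$$
(2g-3+n)!\sum_{g_1+g_2=g}\mathrm{GW}_{g_1}(\bx)\,[z^{2g_2}]\,\cS(z)^{-1},
$$
which is the vertex multiplicity of Hahn and Lewanski, summed over their two local genera. So at $b=0$ the choices $\gamma_i=1$ and $\gamma_i=(-1)^{i-1}$ give \cite[theorem 4.1]{HL}, and general $\gamma_i$ give the correspondence theorem of \cite{HOW}.

For $G(y)=e^y$ and general $b$, only vertices with $r_v=1$ occur in \eqref{eq:contracted}. They are trivalent with multiplicity $1$, or two-valent of weight $\omega$ with multiplicity $b(\omega-1)/2$, by example \ref{ex:one}. These are the terms of the cut-and-join equation tropicalised in \cite{FHKM}.

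At $b=0$ the multiplicities $\overline m_g$ are polynomials in the weights, as are the invariants $\mathrm{GW}_g$. One might hope that this persists for all $b$, so that threads would not be needed. It does not.

\begin{proposition}\label{prop:necessary}
Let $b\neq0$. No choice of vertex multiplicities makes \eqref{eq:contracted} valid for all weight functions and is polynomial in the edge weights for each fixed genus and fixed numbers of left and right edges.
\end{proposition}
\begin{proof}
The coefficient of $\gamma_r$ forces the multiplicities to be the $\overline m_g$. We show that $\overline m_{1/2}(-\mu_1,-\mu_2,\nu_1,\nu_2)$ is not a polynomial. Put $\delta=\mu_1-\nu_1=\nu_2-\mu_2$. We compare the regions $\delta>0$ and $\delta<0$, assuming $\mu_1>\nu_2$ in both. The integer points of each region are Zariski dense in the hyperplane $\mu_1+\mu_2=\nu_1+\nu_2$.

Here $r=3$, so by \eqref{eq:bound} the block has no bounded ordinary edge. It is an ordered set partition of the four ends such that all thread weights are non-negative. By lemma \ref{lem:GW}, each of these contributes a polynomial. The thread weights are partial sums of $\mu_1,\mu_2,-\nu_1,-\nu_2$, and the only partial sums that change sign between the two regions are $\pm\delta$. Thus the two regions have the same blocks, apart from those with a thread of weight $\pm\delta$.

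For $\delta>0$, these are the blocks in which $\mu_1,\nu_1$ come before $\mu_2,\nu_2$. By \eqref{eq:E}, their signed sum is
$$
-E_0(\mu_1,\nu_1)E_\delta(\mu_2,\nu_2)=-b^2\xi^4+b^2\big(2\delta-\nu_1-\nu_2+\alpha(\mu_1+\mu_2+2)\big)\xi^5+O(\xi^6).
$$
For $\delta<0$ the indices $1$ and $2$ are exchanged, which replaces $\delta$ by $-\delta$. The polynomials of the two regions therefore differ by
$$
4b^2\delta\cdot\alpha\,\beta(3,5)=\frac{b\,\delta}3\neq0.\qedhere
$$
\end{proof}

\begin{remark}
In the Macdonald case the role of $b$ is played by $q-t$. At $q=t$ all $\kappa_s$ equal $1$, so every $m_v$ vanishes there, while $\beta(r,r)$ has a simple pole. A cover with $j$ threads therefore contributes a multiple of $(q-t)^j$, and only covers without threads survive in the Schur case $q=t$. In both deformations the sum \eqref{eq:main} has terms of either sign. In particular, it does not explain the positivity in $b$ proved in \cite{CD}.
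\end{remark}

\end{document}
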